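# Lower Bounds on Ŝ in Higgsless Models and General Custodial Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chivukula *et al.* showed that $\hat S$ is positive in Higgsless models that deconstruct to a linear chain of $SU(2)$ and $U(1)$ groups, and estimated from unitarity that $16\pi\hat S/g^2\gtrsim 1/2$. In this letter we treat, at tree level, custodially symmetric gauge theories with any compact gauge group, any scalar representations and any potential. We prove that if no boson has custodial isospin two, then $\hat S\ge0$ and the $W^3B$ polarization function is completely monotonic. A renormalizable model with a scalar quintet and $\hat S<0$ shows that the condition cannot be dropped. We then derive lower bounds on $\hat S$ from the $WW$ scattering amplitude. They allow for a light Higgs boson, and explicit models saturate them. Without a Higgs boson, elastic unitarity at 3 TeV requires $16\pi\hat S/g^2>2.3$. If the left-handed fermions are delocalized, the constraint passes to a fixed combination of $\hat S$ and the $ZWW$ coupling.

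## 1. Introduction

Precision measurements and the observed Higgs boson support the standard description of electroweak symmetry breaking. They leave open the possibility that heavy vector bosons share in unitarizing longitudinal $W$ scattering. Such bosons contribute to the $S$ parameter [1], or to its zero-momentum version $\hat S$ [2]. It is therefore useful to know how small that contribution can be, independently of any particular model.

For Higgsless models [3], Chivukula *et al.* [4] considered an arbitrary linear moose with localized fermions and found $\hat S=M_W^2\sum_r 1/m_r^2>0$. Here the $m_r^2$ are the eigenvalues of a block of the vector mass-squared matrix. Expecting the lightest to lie below about $8\pi v^2$, they concluded that $16\pi\hat S/g^2\gtrsim1/2$. Positivity was also found in five dimensions [5] and from a sum over the sites of the moose [6]. The work closest to ours is that of Georgi [7]. He allowed any pattern of bifundamental links among $SU(2)$ groups, and used a mechanical analog to argue that the Higgs mass cannot be raised far while $S$ stays small. Holographic models with a bulk bifundamental scalar were treated in [8, 9], and Levkov *et al.* [10] showed that weak coupling in those models requires $S\gg0.2$.

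Each of these results assumes a particular type of gauge group and of link field. Resonance Lagrangians [11] avoid that assumption, but they usually keep only a few states, and the sign of $S$ then depends on further input. Agashe *et al.* [9] suggested that $S>0$ holds generally because the left-right correlator should fall monotonically, and noted that they could not prove this. Small or negative values can be obtained from higher-dimension kinetic operators [12] or from loops [13].

In this letter we give a criterion that refers only to the spectrum. If there are no bosons of custodial isospin two, the calculation of $\hat S$ in any minimally coupled gauge theory reduces exactly to that in an $SU(2)$ moose with non-negative links. This proves positivity and monotonicity for the whole class, eqn. (3.8). We then replace the estimate of [4] by inequalities, eqns. (4.7), (4.11) and (4.16), which hold for any number of vector and scalar resonances. Finally we show what survives when the fermions are delocalized. All results are at tree level.

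## 2. Parameterizing a General Symmetry-Breaking Sector

Let $G$ be a compact gauge group with Lie algebra $\mathfrak g$. Let $\Phi$ be real scalars in any finite-dimensional representation of $SU(2)_L\times SU(2)_R\times G$. We use real antisymmetric generators, with $[L^a,L^b]=\epsilon^{abc}L^c$ and likewise for $R^a$. The Lagrangian of the symmetry-breaking sector is

$$
{\cal L}=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\tfrac12\left|(\partial_\mu+W^a_\mu L^a+B_\mu R^3+A_\mu)\Phi\right|^2-V(\Phi). \tag{2.1}
$$

Here $F_{\mu\nu}$ is the field strength of $A_\mu\in\mathfrak g$. The positive invariant inner product $\langle\ ,\ \rangle$ contains the gauge couplings, and $V$ is any invariant potential. The fields $W$ and $B$ have the usual kinetic terms. Until section 5, the fermions couple only to them.

We make two assumptions.

**(i) Custodial symmetry.** The generators that annihilate the vacuum $\Phi_0$ are spanned by isospin generators $T^a=L^a+R^a+\tau^a$, with $\tau^a\in\mathfrak g$, and possibly by isosinglets in $\mathfrak g$.

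**(ii) No quintets.** No vector boson or physical scalar has isospin two.

Eaten scalars lie in the same multiplets as the vectors that eat them. Thus (ii) says that neither $\mathfrak g$ nor the space of scalars contains a quintet. It holds, in particular, if no boson has electric charge of magnitude two or more.

A nonlinear sigma model is included if it is the limit of such a theory when the radial modes become heavy. The class therefore contains the mooses of [4, 6, 7] and the deconstructed $SU(N)\times SU(N)$ models of [8–10]. It also contains deconstructed $SO(5)/SO(4)$ composite Higgs models [14], with the links written as bispinors. Our bounds do not depend on the number of fields, so they also hold in any convergent continuum limit. Hypercharge may include an additional isosinglet generator, as it does for the $U(1)$ chain of [4]. Among the polarization functions, this affects only $\Pi_{BB}$.

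Only isotriplets mix with the $W$. By a *triplet* we mean three generators $x=(x^1,x^2,x^3)$ with $[T^a,x^b]=\epsilon^{abc}x^c$. Examples are $L$, $R$ and $\tau$. Let $J$ be the space of triplets in $\mathfrak g$. The kinetic and mass terms define the bilinear forms

$$
(x,y)=\langle x^3,y^3\rangle,\qquad {\cal M}(x,y)=(x^3\Phi_0)\cdot(y^3\Phi_0). \tag{2.2}
$$

For $x,y\in J$ we write

$$
{\cal M}(x,y)=(x,\mathsf M^2y),\qquad {\cal M}(L,x)=-(b_L,x),\qquad {\cal M}(R,x)=-(b_R,x). \tag{2.3}
$$

By (i), $\mathsf M^2$ is positive definite. Its eigenvalues $m_n^2$ are the squared masses of the heavy triplets when the electroweak couplings are turned off. Since $T^a\Phi_0=0$, we have $\mathsf M^2\tau=b_L+b_R$.

We follow the conventions of [4]. The polarization matrix at Euclidean momentum $Q^2$ is minus the quadratic form left after $A_\mu$ is integrated out. Completing the square gives

$$
\Pi_{W^3B}(Q^2)=-{\cal M}(L,R)+\left(b_L,(\mathsf M^2+Q^2)^{-1}b_R\right). \tag{2.4}
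$$

Isospin gives $\Pi_{W^3W^3}=\Pi_{W^+W^-}$, so $\hat T=0$.

Now define $\phi=\mathsf M^{-2}b_L$ and $P=L+\phi$. Then ${\cal M}(P,x)=0$ for all $x\in J$, and by isospin

$$
(P^a\Phi_0)\cdot(k\Phi_0)=0\quad\text{for all }k\in\mathfrak g. \tag{2.5}
$$

The vectors $P^a\Phi_0$ are therefore the directions of the pions eaten by the $W$ and $Z$. The electroweak scale and $\hat S$ are

$$
v^2=-4\Pi_{W^+W^-}(0)=4{\cal M}(P,P),\qquad 
\hat S=-g^2\,\frac{d\Pi_{W^3B}}{dQ^2}\bigg|_{0}=g^2(\phi,\tau-\phi). \tag{2.6}
$$

We set $M_W^2=g^2v^2/4$ and $S_0=16\pi\hat S/g^2$. In terms of the on-shell parameters of [4], $S_0$ is the combination $S-4c^2T+\delta/c^2$.

## 3. Reduction to a Moose

Call a non-zero triplet $e$ a *site* if $[e^a,e^b]=\epsilon^{abc}e^c$. A site $e_i\in J$ generates an $su(2)$ subalgebra, whose gauge coupling is given by $(e_i,e_i)=1/g_i^2$. The triplets $L$ and $R$ are also sites.

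We first show that *every $x\in J$ is a combination of mutually commuting, orthogonal sites:*

$$
x=\sum_i x_ie_i,\qquad \tau=\sum_ie_i,\qquad [e_i^a,e_j^b]=\delta_{ij}\epsilon^{abc}e_i^c. \tag{3.1}
$$

This follows from Tits' construction of a Jordan algebra and the spectral theorem for Euclidean Jordan algebras [15]. We give the argument directly.

By (ii), the commutator of two triplets has only a triplet and a singlet part:

$$
[x^a,y^b]=\epsilon^{abc}(x\circ y)^c+\delta^{ab}D(x,y). \tag{3.2}
$$

The product $\circ$ is commutative, with unit $\tau$. The singlet $D$ is antisymmetric, and $D(x,\tau)=0$. Invariance of the inner product makes $(x\circ y,z)$ totally symmetric. The Jacobi identities for $(x^1,y^2,z^3)$ and $(x^3,y^3,z^1)$ give, respectively,

$$
D(x\circ y,z)+D(y\circ z,x)+D(z\circ x,y)=0, \tag{3.3}
$$

$$
D(x,y)=0\quad\Longrightarrow\quad x\circ(y\circ z)=y\circ(x\circ z). \tag{3.4}
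$$

Define the powers of $x$ by $p_0=\tau$ and $p_{n+1}=x\circ p_n$. We claim that $p_i\circ p_j=p_{i+j}$ and $D(p_i,p_j)=0$, and use induction on $n=i+j$. The first statement is immediate if $i$ or $j$ is at most one. Otherwise $D(p_i,x)=0$ by induction, and eqn. (3.4) gives

$$
p_i\circ p_j=x\circ(p_i\circ p_{j-1})=p_n .
$$

For the second, let $D_i=D(p_i,p_{n-i})$. Eqn. (3.3) applied to $(p_i,x,p_{n-i-1})$ reads $D_{i+1}=D_i+D_1$. Since $D_0=D_n=0$, every $D_i$ vanishes.

The powers of $x$ thus span an associative algebra on which $D=0$. Multiplication by $x$ is a symmetric operator on this algebra, so its minimal polynomial has simple real roots $x_i$. The Lagrange interpolation polynomials for these roots, evaluated at $x$, obey $e_i\circ e_j=\delta_{ij}e_i$. This gives eqn. (3.1). Orthogonality follows from $(e_i,e_j)=(e_i\circ e_j,\tau)$.

Next we show that *the link between any two commuting sites is non-negative.* For such sites $e$ and $f$, antisymmetry of the generators gives

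$$
(e^1f^1\Phi_0)\cdot(e^2f^2\Phi_0)-(e^1f^2\Phi_0)\cdot(e^2f^1\Phi_0)=\Phi_0^Te^1e^2f^3\Phi_0=-\tfrac12{\cal M}(e,f).
$$

In the last step we averaged the middle expression with its transpose. Decompose

$$
e^af^b\Phi_0=\delta^{ab}\chi+\epsilon^{abc}\zeta^c+q^{ab}
$$

into singlet, triplet and quintet parts. Using $q^{11}\cdot q^{22}=-\frac23|q^{12}|^2$, we find

$$
-{\cal M}(e,f)=2|\chi|^2+2|\zeta^3|^2-\tfrac{10}{3}|q^{12}|^2. \tag{3.5}
$$

By (ii) the last term is absent, so ${\cal M}(e,f)\le0$. The opposite sign of the isospin-two term is familiar from sum rules for the Higgs coupling [16]. Here it appears for each pair of sites separately.

The sites in eqn. (3.1) depend on $x$, so we also need to compare sites that do not commute. For a site $e\in J$ and any $y\in J$,

$$
\langle D(e,y),D(e,y)\rangle=-\langle y^3,[e^3,[e^1,y^1]]\rangle=(y,e\circ y)-(e\circ y,e\circ y). \tag{3.6}
$$

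Hence $(y,e\circ y)\ge0$. Taking $y$ to be another site $f$ gives $(e,f)=(f,e\circ f)\ge0$.

Call $x\in J$ *positive* if $(x,e)\ge0$ for every site $e\in J$. By what we have just shown, this is equivalent to $x_i\ge0$ for all $i$ in eqn. (3.1). Two positive elements therefore have a non-negative inner product. By eqn. (3.5), $b_L$ and $b_R$ are positive.

We can now prove a maximum principle, of the kind known for cross-positive matrices [17]: *if $b$ is positive and $Q^2\ge0$, then $x=(\mathsf M^2+Q^2)^{-1}b$ is positive.* Write $x=x_+-x_-$, separating the positive and negative coefficients in eqn. (3.1). Then

$$
0\le(b,x_-)={\cal M}(x_+,x_-)-{\cal M}(x_-,x_-)-Q^2(x_-,x_-). \tag{3.7}
$$

The first term on the right is non-positive by eqn. (3.5). Since $\mathsf M^2$ is positive definite, $x_-=0$.

Applying this result repeatedly to eqn. (2.4), and using ${\cal M}(L,R)\le0$, we obtain

$$
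\left(-\frac{d}{dQ^2}\right)^{k}\Pi_{W^3B}(Q^2)\ge0\qquad\text{for all }k\ge0\text{ and }Q^2\ge0. \tag{3.8}
$$

The case $k=0$ is the analog of Witten's inequality [18]. The case $k=1$ is the monotonicity suggested in [9], and at $Q^2=0$ it gives $\hat S\ge0$.

Assumption (ii) cannot be dropped. Take $G=SU(2)$ with coupling $g_1$. Let $\Phi$ be a real $3\times4$ matrix, a vector of $SU(2)_L$ and of $SO(4)\sim SU(2)_R\times G$, with

$$
V=\lambda\,{\rm tr}\,(\Phi\Phi^T-u^2)^2,\qquad \Phi_0=u\,(\mathbf 1_3\ \ 0).
$$

This theory is renormalizable, $\Phi_0$ is a global minimum, and (i) holds. The physical scalars are a singlet and a quintet, both with mass-squared $8\lambda u^2$.

The Casimir operators give ${\cal M}(L,L)=2u^2$ and ${\cal M}(R,R)={\cal M}(\tau,\tau)=3u^2/4$. From $T^a\Phi_0=0$ we then find $-{\cal M}(L,\tau)=u^2$ and $-{\cal M}(R,\tau)=-u^2/4$, so one link is negative. It follows that $\phi=4\tau/3$, $v^2=8u^2/3$ and $m_1^2=3g_1^2u^2/4$, and

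$$
\hat S=-\frac{4g^2}{9g_1^2}=-\frac{M_W^2}{2m_1^2}. \tag{3.9}
$$

Adding a Higgs bidoublet with an isospin-preserving expectation value does not change $\phi$. The negative sign therefore persists in the presence of an ordinary Higgs boson.

## 4. Application to Higgsless and Composite Higgs Models

We now restore assumption (ii) and apply eqn. (3.1) to $\phi$. Both $\phi$ and $\tau-\phi=\mathsf M^{-2}b_R$ are positive, so $0\le\phi_i\le1$. Define

$$
\psi=\phi-\phi\circ\phi=\sum_i\psi_ie_i,\qquad \psi_i=\phi_i(1-\phi_i)\in[0,\tfrac14].
$$

Eqn. (2.6) becomes

$$
\hat S=g^2\sum_i\frac{\psi_i}{g_i^2}. \tag{4.1}
$$

This has the form found for $SU(2)$ mooses in [6, 7], but it now holds for every theory in our class.

The same element $\psi$ controls $WW$ scattering, as its analog does in five dimensions [19]. By the equivalence theorem [20], we may compute the pion amplitude with the electroweak couplings turned off. Since $[P^a,P^b]=\epsilon^{abc}(P-\psi)^c$ and there is no quintet,

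$$
P^aP^b\Phi_0=\delta^{ab}H+\tfrac12\epsilon^{abc}(P-\psi)^c\Phi_0, \tag{4.2}
$$

where $H$ is an isosinglet. For $k\in\mathfrak g$ we have $[k,P^b]\in\mathfrak g$, so eqn. (2.5) implies

$$
(P^a\Phi_0)\cdot(kP^b\Phi_0)=-(P^bP^a\Phi_0)\cdot(k\Phi_0).
$$

Setting $a=b$ shows that $H$ has no eaten component. Setting $a=1$ and $b=2$ gives

$$
(P^1\Phi_0)\cdot(x^3P^2\Phi_0)=-\tfrac12{\cal M}(\psi,x)\qquad(x\in J). \tag{4.3}
$$

Let $n_h$ be the unit vectors of the singlet scalar mass eigenstates. Expanding eqn. (2.1) shows that their couplings to $WW$, relative to that of the standard Higgs boson, are $\kappa_h=-4H\cdot n_h/v$.

Let $u_n$ be the orthonormal eigenvectors of $\mathsf M^2$. The unit pion directions are $2P^a\Phi_0/v$, so eqn. (4.3) gives the coupling $g_{n\pi\pi}=2m_n^2(u_n,\psi)/v^2$, up to sign. We define $w_n=3g_{n\pi\pi}^2v^2/m_n^2$, for which

$$
\sum_nw_n=\frac{12}{v^2}{\cal M}(\psi,\psi),\qquad \sum_n\frac{w_n}{m_n^2}=\frac{12}{v^2}(\psi,\psi). \tag{4.4}
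$$

To relate the two sets of couplings, commute $P^1$ past $P^2$ in $|H|^2=(P^1P^1\Phi_0)\cdot(P^2P^2\Phi_0)$. Eqns. (4.2) and (4.3) give

$$
\begin{aligned}
|H|^2&=(P^2P^1\Phi_0)\cdot(P^1P^2\Phi_0)-(P^1\Phi_0)\cdot\big((P-\psi)^3P^2\Phi_0\big)\\
&=-\tfrac14\left[\tfrac{v^2}{4}+{\cal M}(\psi,\psi)\right]+\tfrac12\left[\tfrac{v^2}{4}-{\cal M}(\psi,\psi)\right].
\end{aligned}
$$

This is the usual unitarity sum rule,

$$
\kappa^2+\sum_nw_n=1,\qquad \kappa^2\equiv\sum_h\kappa_h^2. \tag{4.5}
$$

Thus $w_n$ is the share of the unitarization carried by the $n$th vector.

Invariance of $V$ fixes the $h\pi\pi$ coupling to be $\kappa_hm_h^2/v$. It also fixes the quartic pion coupling so that the amplitude vanishes at zero momentum. The amplitude for $\pi^1\pi^1\to\pi^2\pi^2$ therefore has the standard form [11]

$$
A(s,t,u)=\sum_h\frac{\kappa_h^2}{v^2}\frac{m_h^2\,s}{m_h^2-s}+\sum_n\frac{w_nm_n^2}{3v^2}\left[\frac{s-u}{m_n^2-t}+\frac{s-t}{m_n^2-u}\right]. \tag{4.6}
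$$

In a nonlinear model, the decoupled radial modes supply the term linear in $s$.

Since $\psi_i\ge4\psi_i^2$, eqn. (4.1) gives $\hat S\ge4g^2(\psi,\psi)$. By eqns. (4.4) and (4.5),

$$
\hat S\ \ge\ \frac43\,M_W^2\sum_n\frac{w_n}{m_n^2},\qquad\text{where}\quad\sum_nw_n=1-\kappa^2. \tag{4.7}
$$

No cancellation between vector and axial resonances can reduce $\hat S$ below this value. Equality holds exactly when every $\phi_i$ is $0$, $1/2$ or $1$. An example is one heavy $SU(2)$ joined to $L$ and $R$ by equal links, so the constant $4/3$ is optimal.

We next eliminate the spectrum altogether. The spin-0 isospin-0 partial wave is

$$
a_0(s)=\frac1{64\pi}\int_{-1}^1 d\cos\theta\,\left[3A(s,t,u)+A(t,s,u)+A(u,t,s)\right].
$$

Inserting eqn. (4.6), with $y=-t/s$, we find

$$
a_0(s)=\frac{s}{16\pi v^2}\left[\sum_nw_n\,\gamma(s/m_n^2)+\sum_h\kappa_h^2\,\beta(s/m_h^2)\right], \tag{4.8}
$$

where

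$$
\begin{aligned}
\gamma(z)&=\frac23\int_0^1\frac{(2-y)\,dy}{1+zy}=\frac{2}{3z}\left[\Big(2+\frac1z\Big)\ln(1+z)-1\right],\\
\beta(z)&=\frac{3}{2(1-z)}-\int_0^1\frac{y\,dy}{1+zy}.
\end{aligned} \tag{4.9}
$$

The function $\gamma$ is positive, decreasing and convex, with $\gamma(0)=1$. For $z<1$ we have $\beta\ge1$. For $z>1$ we have $\beta\ge-\frac{3}{2(z-1)}-\frac1z$.

Suppose that the unitarity condition $a_0\le1/2$ holds at one energy $\sqrt s=\Lambda$, away from the scalar poles. Describe the scalars lighter than $\Lambda$ by

$$
\xi=1-\sum_{m_h<\Lambda}\kappa_h^2,\qquad 
\eta=\sum_{m_h<\Lambda}\frac{\kappa_h^2m_h^2}{16\pi v^2}\left(2+\frac{3\Lambda^2}{\Lambda^2-m_h^2}\right),\qquad 
\Lambda_0^2=\frac{8\pi v^2}{\xi}. \tag{4.10}
$$

We take $\xi>0$, since otherwise nothing is left to unitarize. The scale $\Lambda_0$ is where unitarity would fail without further states, if the light scalar masses are neglected. If the only light scalar is the observed Higgs boson and $\Lambda\ge1$ TeV, then $\eta<0.03$.

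The light scalars contribute at least $-\eta/2$ to $a_0$. Each heavier scalar contributes at least as much as a vector of weight $\kappa_h^2$ placed at $z=0$. These weights and the $w_n$ add up to $\xi$. By eqn. (4.7), their mean value of $z$ is at most $3S_0\Lambda^2/(2\xi^2\Lambda_0^2)$. Jensen's inequality then gives

$$
\gamma\!\left(\frac{3S_0}{2\xi^2}\,\frac{\Lambda^2}{\Lambda_0^2}\right)\ \le\ (1+\eta)\,\frac{\Lambda_0^2}{\Lambda^2}. \tag{4.11}
$$

Because $\gamma$ decreases, this is a lower bound on $S_0$, and it contains no heavy mass or coupling. Applying Jensen's inequality to the $y$ integral gives $\gamma(z)\ge(1+4z/9)^{-1}$, and hence the weaker but explicit form

$$
S_0\ \ge\ \frac32\,\xi^2\left(\frac1{1+\eta}-\frac{\Lambda_0^2}{\Lambda^2}\right). \tag{4.12}
$$

For $\xi\le3/4$ and $\eta\to0$, eqn. (4.11) is the best possible consequence of $a_0(\Lambda^2)\le1/2$. To see this, add a bidoublet to the example that saturates eqn. (4.7), and make all the scalars light. The single vector then has an arbitrary mass and any weight $w_1=\xi\le3/4$, and each estimate of $a_0$ above becomes an equality.

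In a Higgsless model $\xi=1$, $\eta=0$ and $\Lambda_0=1.23$ TeV. Eqn. (4.12) exceeds the estimate $1/2$ of [4] once $\Lambda>1.52$ TeV. Evaluating eqn. (4.11) gives

$$
S_0>1.3\quad(\Lambda=2\ {\rm TeV}),\qquad S_0>2.3\quad(\Lambda=3\ {\rm TeV}). \tag{4.13}
$$

At large $\Lambda$ the bound grows as $\frac89\ln(\Lambda^2/\Lambda_0^2)$.

The dependence on $\xi$ and $\Lambda$ improves if the gauge couplings are bounded. Let $g_*$ be the largest coupling of any $su(2)$ subalgebra of $\mathfrak g$, so that $S_0\ge(16\pi/g_*^2)\sum_i\psi_i$.

Add $L$ and $R$ to the sites of $\phi$, with $\phi_L=1$ and $\phi_R=0$. For $i\neq j$ write $c_{ij}=-{\cal M}(e_i,e_j)\ge0$ and $d_{ij}=\phi_i-\phi_j$. The sites now sum to $T$, so on their span

$$
{\cal M}(x,y)=\sum_{i<j}c_{ij}(x_i-x_j)(y_i-y_j).
$$

This describes a resistor network with conductances $c_{ij}$ and potentials $\phi_i$. Eqn. (2.5) is Kirchhoff's law, $\sum_jc_{ij}d_{ij}=0$, at each site in $J$. For any function $f$,

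$$
\sum_{i<j}c_{ij}d_{ij}\,[f(\phi_i)-f(\phi_j)]=\frac{v^2}{4}\,[f(1)-f(0)]. \tag{4.14}
$$

Indeed, the left side is ${\cal M}(P,\sum_if(\phi_i)e_i)$. Its second argument differs from $f(0)T+[f(1)-f(0)]P$ by an element of $J$.

We use three choices of $f$.

- The choice $f(\phi)=\phi$ gives $\sum_{i<j}c_{ij}d_{ij}^2=v^2/4$.
- For $f(\phi)=(2\phi-1)^3/6$, the left side equals ${\cal M}(\psi,\psi)+\frac13\sum_{i<j}c_{ij}d_{ij}^4$. With eqns. (4.4) and (4.5), this gives $\sum_{i<j}c_{ij}d_{ij}^4=\kappa^2v^2/4$.
- A step function shows that the current leaving a site with $0<\phi_i<1$ is at most $v^2/4$. By Kirchhoff's law, $\sum_jc_{ij}|d_{ij}|\le v^2/2$.

Since $\psi_i-\psi_j=(1-2\phi_i)d_{ij}+d_{ij}^2$, Kirchhoff's law also gives ${\cal M}(e_i,\psi)=\sum_jc_{ij}d_{ij}^2$ at each site in $J$. Eqn. (4.5) can then be written as

$$
1-\kappa^2=3\sum_i\psi_i\Gamma_i,\qquad \Gamma_i=\frac4{v^2}\sum_jc_{ij}d_{ij}^2\le1. \tag{4.15}
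$$

Only sites with $\psi_i>0$ contribute. For these, Hölder's inequality gives

$$
\Gamma_i^3\le\Big(\frac4{v^2}\sum_jc_{ij}|d_{ij}|\Big)^2\,\frac4{v^2}\sum_jc_{ij}d_{ij}^4\le\frac{16}{v^2}\sum_jc_{ij}d_{ij}^4,
$$

so that $\sum_i\Gamma_i^3\le8\kappa^2$. A second application, with $\psi_i\le1/4$, gives

$$
\sum_i\psi_i\Gamma_i\le\Big(\sum_i\psi_i\Big)^{2/3}(2\kappa^2)^{1/3}.
$$

Inserting either this estimate or $\Gamma_i\le1$ into eqn. (4.15), we obtain

$$
S_0\ \ge\ \frac{16\pi}{g_*^2}\,\max\left\{\frac{1-\kappa^2}{3},\ \frac{(1-\kappa^2)^{3/2}}{\sqrt{54}\,\kappa}\right\}. \tag{4.16}
$$

Any linear moose with one heavy $SU(2)$ saturates the first entry. A uniform moose with $N$ links has $\kappa=1/N$ and $\sum_i\psi_i=(N^2-1)/(6N)$. At small $\kappa$, the second entry is therefore optimal to within a factor $\sqrt{54}/6\approx1.22$.

Since $\gamma>0$, eqn. (4.8) and unitarity at $\Lambda$ imply

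$$
1-\kappa^2\ge\xi\left[1-(1+\eta)\frac{\Lambda_0^2}{\Lambda^2}\right]. \tag{4.17}
$$

For a composite Higgs model with $\Lambda\gg\Lambda_0$, the first entry of eqn. (4.16) thus gives a bound approaching $16\pi\xi/(3g_*^2)$, which is linear in $\xi$. For a Higgsless model we have $\kappa\le\Lambda_0/\Lambda$, and the second entry grows linearly with $\Lambda$. This turns the conclusion of [7] into an inequality valid for any gauge group.

## 5. Extension to Delocalized Fermions

Delocalizing the left-handed fermions can cancel $\hat S$ [21], and so evade the result of [4]. It does not alter the amplitude (4.6). We now identify the observable that inherits the bound. We work to leading order in $g^2$ and $g'^2$ with the heavy sector fixed. To this order, the non-oblique parameters $W$ and $Y$ of [2] can be neglected.

In unitary gauge, let $\Delta^a_\mu=W^a_\mu-\delta^{a3}B_\mu$. At low energy the heavy fields take the value $A_\mu=B_\mu\tau^3+\Delta_\mu^a\phi^a$. The field strength at site $i$ is then

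$$
F^a_{i\,\mu\nu}=\phi_iW^a_{\mu\nu}+(1-\phi_i)\delta^{a3}B_{\mu\nu}-\psi_i\,\epsilon^{abc}\Delta^b_\mu\Delta^c_\nu. \tag{5.1}
$$

Apart from shifts of $g$ and $g'$, the terms that affect two- and three-point vertices are

$$
-\frac\sigma2W^3_{\mu\nu}B^{\mu\nu}+\frac12\left(\sigma_LW^a_{\mu\nu}+\sigma_R\delta^{a3}B_{\mu\nu}\right)\epsilon^{abc}\Delta^{b\mu}\Delta^{c\nu}, \tag{5.2}
$$

where

$$
\sigma_L=\sum_i\frac{\phi_i\psi_i}{g_i^2},\qquad \sigma_R=\sum_i\frac{(1-\phi_i)\psi_i}{g_i^2},\qquad \sigma=\sigma_L+\sigma_R .
$$

By isospin, a flavor-universal delocalization of any shape makes the left-handed current couple to $W'=W-\varepsilon\Delta$, for some number $\varepsilon$. We take $\varepsilon=O(g^2)$, as a cancellation requires, and leave the right-handed couplings unchanged.

Written in terms of $W'$, the kinetic term of $W$ has the form (5.1) with $\phi_i=1+\varepsilon$ and $g_i=g$. To leading order this lowers both $\sigma$ and $\sigma_L$ by $\varepsilon/g^2$, and leaves $\sigma_R$ unchanged. With these shifted values, $\hat S=g^2\sigma$.

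To extract the $ZWW$ coupling, write $W'^3={\cal A}+c_*^2\Delta^3$ and $B={\cal A}-s_*^2\Delta^3$, where ${\cal A}$ is the photon field and $\Delta$ is now built from $W'$. The kinetic terms are diagonal if $s_*^2=1-c_*^2=e^2(1/g^2+\sigma)$. The kinetic coefficient of $\Delta^3$ is then $s_*^2c_*^2/e^2-\sigma$.

Define the weak angle by $s_W^2c_W^2=e^2v^2/(4M_Z^2)$. It follows that

$$
\Delta^3=\frac{e}{s_Wc_W}Z,\qquad c_*^2=c_W^2-\frac{e^2\sigma}{c_W^2-s_W^2}.
$$

The coupling $g_1^Z$ [22] multiplies the vertex in which the derivative acts on a charged field. By eqn. (5.2), the neutral leg of that vertex is $W'^3-g^2\sigma_L\Delta^3$. Hence $c_W^2(1+\Delta g_1^Z)=c_*^2-g^2\sigma_L$, and

$$
{\cal D}\equiv c_W^2\left(\Delta g_1^Z+\frac{\hat S}{c_W^2-s_W^2}\right)=g^2\sigma_R\ \ge\ \frac13M_W^2\sum_n\frac{w_n}{m_n^2}. \tag{5.3}
$$

The inequality follows from $1-\phi_i\ge\psi_i$ and eqn. (4.4).

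The combination ${\cal D}$ does not depend on the fermion profile. As a check, the flat-space results of [23] for localized and for ideally delocalized fermions give the same value of ${\cal D}$.

Eqns. (4.7) and (4.11)–(4.13) therefore hold for delocalized fermions with $\hat S$ replaced by $4{\cal D}$. If the bosonic sector is left-right symmetric, then $\sigma_L=\sigma_R$ before the shift, and all the bounds of section 4 hold with $\hat S$ replaced by $2{\cal D}$.

## 6. Summary

In this letter we have extended the bound of Chivukula *et al.* [4] from linear mooses to all minimally coupled, custodially symmetric gauge theories without isospin-two bosons. In these theories $\Pi_{W^3B}$ is completely monotonic, and

$$
\hat S\ge\frac43M_W^2\sum_n \frac{w_n}{m_n^2}\ge0,
$$

where $w_n$ is the share of the unitarization of $WW$ scattering carried by the $n$th vector. In a theory of the form (2.1) with custodial symmetry and localized fermions, a negative tree-level $\hat S$ therefore requires a quintet. Eqn. (3.9) shows that one scalar quintet is enough.

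Unitarity at a single energy turns this inequality into the bound (4.11), which is independent of the heavy spectrum. In the Higgsless limit it gives $S_0>2.3$ at 3 TeV, compared with the earlier estimate $S_0\gtrsim1/2$. With a light Higgs boson, eqns. (4.11), (4.16) and (4.17) tie $S_0$ to the deficit in the Higgs coupling to $WW$. Delocalizing the left-handed fermions moves the constraint to the combination (5.3).

We have not included loop corrections, which must be added before a comparison with data, or higher-dimension kinetic operators such as those of [12]. We have not determined whether eqn. (4.11) is optimal for $\xi>3/4$, or whether a vector quintet alone can make $\hat S$ negative. The absence of isospin-two states is also an input to the large-$N$ pion bootstrap [24], and it would be interesting to know whether eqn. (3.8) holds in that setting.
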